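# On algebraic and multisoliton solutions of the constant astigmatism equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed determinant formula for the $n$-fold Bäcklund transform of a solution of the constant astigmatism equation $z_{yy}+(1/z)_{xx}+2=0$, with complex and repeated parameters allowed. We prove that this formula, applied to finite-gap seeds, produces every positive algebraic solution. The algebraic multisoliton solutions are determined completely: apart from those of von Lilienthal and Lipschitz, they correspond to finite sets of rational points on the conics $p^2-dq^2=1$. We also construct an algebraic solution of genus two and show that multisoliton slip lines converge to the poles of the sphere.

## 1. Introduction

The subject of this paper is the *constant astigmatism equation (CAE)*
$$z_{yy}+\Big(\frac1z\Big)_{xx}+2=0. \tag{1}$$
Its positive solutions describe surfaces in Euclidean space whose principal radii of curvature differ by a non-zero constant. Throughout, $z>0$, and all functions are real analytic on a simply connected domain.

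The surfaces were studied in the 19th century by Bianchi, Lipschitz and von Lilienthal. Equation (1) is due to Baran and Marvan [1]. Hlaváč and Marvan extended Bianchi's superposition principle to it [9] and found reciprocal transformations [11]. Hlaváč [7, Prop. 1] wrote the iterated superposition as a product of $4\times4$ matrices. He applied it to the zero seed in [7] and to travelling waves in [8].

That formula needs real Bäcklund parameters, the intermediate solutions of the Bianchi lattice and an initial quadrature. Repeated parameters are reached by limits, case by case. The output is parametric, and it is remarked in [7] that the parameters can hardly ever be eliminated in elementary terms. To our knowledge, the only positive algebraic solutions recorded so far are those of von Lilienthal and Lipschitz [10]. The solutions of Manganaro and Pavlov [13], which contain an arbitrary function, are negative.

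We first replace the matrix product by a closed formula without these restrictions (Proposition 1). Our main result, Proposition 2, is that the extended formula is exhaustive for algebraic solutions: *every positive algebraic solution of the CAE is obtained by it from a finite-gap seed*. For seeds of genus zero, Proposition 3 gives the complete list, which contains infinitely many new explicit families. Genera one and two also occur. We do not list the algebraic solutions of positive genus, nor do we decide whether genus three or more is possible. Proposition 4 answers a question on slip lines left open in [7, Sect. 5.2].

Several tools are borrowed. Determinant formulas for Darboux matrices are classical [4, 14], as are polynomial Killing fields [3, 15] and the removal of double points of a spectral curve by Bäcklund transformations [6]. The decisive external result is the structure theorem of Loray, Pereira and Touzet [12] on flat connections of rank two.

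We use the conventions of [7]. A solution $\omega$ of the sine-Gordon equation
$$\omega_{\xi\eta}=\tfrac12\sin2\omega \tag{2}$$
has Bäcklund transforms $\theta$ defined by
$$(\theta-\omega)_\xi=\lambda\sin(\theta+\omega),\qquad(\theta+\omega)_\eta=\lambda^{-1}\sin(\theta-\omega). \tag{3}$$
With $\phi_\pm=\theta\pm\omega$, the *associated potentials* of the pair are defined by
$$\begin{aligned}d\ln g&=\lambda\cos\phi_+\,d\xi+\lambda^{-1}\cos\phi_-\,d\eta,\\ dx&=g\,(\lambda\sin\phi_+\,d\xi+\lambda^{-1}\sin\phi_-\,d\eta),\\ dy&=g^{-1}(\lambda\sin\phi_+\,d\xi-\lambda^{-1}\sin\phi_-\,d\eta).\end{aligned} \tag{4}$$
The substitution $(\xi,\eta)\mapsto(\lambda\xi,\eta/\lambda)$ reduces these equations to the case $\lambda=1$. We write $\alpha=\xi-\eta$ and $\beta=\xi+\eta$.

Section 2 contains the closed formula and Section 3 the main result. Section 4 treats multisoliton solutions, Section 5 the corresponding surfaces, and Section 6 examples.

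## 2. Solutions of the CAE

Put
$$Q_\phi=\begin{pmatrix}0&e^{i\phi}\\e^{-i\phi}&0\end{pmatrix},\qquad\sigma_1=Q_0,\qquad\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
Equation (2) is the compatibility condition of
$$\psi_\xi=U\psi,\quad\psi_\eta=V\psi,\qquad U=i\omega_\xi\sigma_3-\frac\lambda2\sigma_1,\quad V=-\frac1{2\lambda}Q_{2\omega}. \tag{5}$$
If $\psi(\lambda)$ is a solution, so are $\sigma_3\psi(-\lambda)$ and $\psi^*(\lambda)=\sigma_1\overline{\psi(\bar\lambda)}$. We call $\psi$ *real* if $\psi^*=\psi$. For matrices we put $A^*(\lambda)=\sigma_1\overline{A(\bar\lambda)}\sigma_1$.

**Lemma 1.** *Let $\psi=(u,v)^T$ and $\chi=(\hat u,\hat v)^T$ be real solutions of (5), holomorphic in $\lambda$ near $\lambda_0>0$, with $v\hat u-u\hat v=2i$. At $\lambda=\lambda_0$, the formulas*
$$e^{i(\theta+\omega)}=\frac uv,\qquad x+ig=\frac{\hat u}u,\qquad g=\frac1{|u|^2},\qquad y=2\lambda\operatorname{Im}(\bar uu_\lambda) \tag{6}$$
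*solve (3) and (4). All solutions with $g>0$ arise in this way, up to additive constants in $x$ and $y$.*

*Proof.* Write $u=g^{-1/2}e^{i\phi_+/2}$ and $v=\bar u$. Then (5) is equivalent to (3) together with the equation for $g$. The Wronskian condition gives $\operatorname{Im}(\hat u/u)=g$ and
$$d(\hat u/u)=iu^{-2}(\lambda\,d\xi+\lambda^{-1}e^{2i\omega}d\eta),$$
whose real part is $dx$. Differentiating (5) in $\lambda$ gives
$$d(vu_\lambda-uv_\lambda)=\tfrac12(u^2-v^2)\,d\xi-\tfrac1{2\lambda^2}(e^{-2i\omega}u^2-e^{2i\omega}v^2)\,d\eta .$$
Multiplied by $-i\lambda$, this is $dy$. ∎

The Jacobian of $x,y$ is $-2\sin\phi_+\sin\phi_-$. By (3), it vanishes identically only if $\omega$ and $\theta$ are both constant. The next lemma is known [1, 9], but we need its explicit form.

**Lemma 2.** *Where the Jacobian is non-zero, $z=1/g^2$ solves the CAE. Every positive solution arises locally in this way with $\lambda=1$. In any such parameterisation,*
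$$\cot\phi_\pm=X_\pm\ln g,\qquad\partial_\xi=\sin\phi_+X_+,\qquad\partial_\eta=\sin\phi_-X_-,\qquad X_\pm=g\partial_x\pm g^{-1}\partial_y. \tag{7}$$

*Proof.* Let $z(x,y)>0$ be arbitrary. Put $g=z^{-1/2}$ and $p_\pm=X_\pm\ln g$. The forms $\varsigma_\pm=\frac12(g^{-1}dx\pm g\,dy)$ are dual to $X_\pm$ and satisfy $d\varsigma_\pm=\mp p_\pm\varsigma_+\wedge\varsigma_-$. The identity $d(d\ln g)=0$ says that the two expressions $X_\mp p_\pm+p_\pm^2$ are equal. Adding them gives
$$X_\mp p_\pm+p_\pm^2+1=\tfrac12\big(z_{yy}+(1/z)_{xx}+2\big)=:\mathcal E .$$
With $\cot\phi_\pm=p_\pm$ it follows that
$$X_\mp\phi_\pm=1-\mathcal E\sin^2\phi_\pm,\qquad d\Big(\frac{\varsigma_\pm}{\sin\phi_\pm}\Big)=\mp\mathcal E\cos\phi_\pm\,\varsigma_+\wedge\varsigma_-.$$
Equations (4) with $\lambda=1$ imply (7), and then (3) gives $\mathcal E=0$. Conversely, if $\mathcal E=0$, the closed forms $\varsigma_\pm/\sin\phi_\pm$ define $d\xi$ and $d\eta$. Equations (3) and (4) then hold, and (3) implies (2). ∎

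**Definition 1.** *Dressing data* for a seed $\omega$ consist of:

- a finite set of *nodes* $\nu$ with $\operatorname{Re}\nu>0$, closed under conjugation;
- multiplicities $m_\nu=m_{\bar\nu}\ge1$;
- *eigenfunctions* $\psi_\nu$, which are solutions of (5), holomorphic in $\lambda$ near $\nu$ and non-zero at $\nu$, with $\psi_{\bar\nu}=\psi_\nu^*$.

Put $n=\sum m_\nu$ and $\kappa(\lambda)=\prod(\lambda^2-\nu^2)^{m_\nu}$. To $\psi=(u,v)^T$ assign the row with $n+1$ entries
$$\operatorname{row}(\psi)=(\dots,\lambda^{n-2}u,\ \lambda^{n-1}v,\ \lambda^nu).$$
Let $W[\psi]$ be the determinant whose first $n$ rows are $\partial_\lambda^j\operatorname{row}(\psi_\nu)|_{\lambda=\nu}$, $0\le j<m_\nu$, and whose last row is $\operatorname{row}(\psi)$. Let $W$ be the minor obtained by deleting the last row and the last column.

**Proposition 1.** *The determinant $W$ vanishes nowhere, and the data determine a real solution $\tilde\omega$ of (2). If $\psi,\chi$ are as in Lemma 1 and $\lambda_0$ is not a node, then*
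$$x+ig=\frac{W[\chi]}{\kappa\,W[\psi]},\qquad y=\frac{2\lambda\operatorname{Im}\big(\overline{W[\psi]}\,\partial_\lambda W[\psi]\big)}{|W|^2},\qquad z=\left|\frac{W[\psi]}W\right|^4, \tag{8}$$
*evaluated at $\lambda_0$, are associated potentials of $\tilde\omega$ and one of its Bäcklund transforms, with $z=1/g^2$. They are regular on the whole domain of the seed.*

*If $\lambda_0$ is a node of multiplicity $m$, the same holds after removing the singularity at $\lambda_0$, provided that $\chi$ or $\psi$ is the eigenfunction of this node. In the latter case $\psi,\chi$ are first replaced by $(\lambda-\lambda_0)^{-m}\psi$ and $(\lambda-\lambda_0)^m\chi$.*

*All associated potentials of $\tilde\omega$ with parameter $\lambda_0$ and $g>0$ are obtained in this way, up to additive constants in $x$ and $y$.*

*Proof.* Consider polynomial rows $P=(P_1,P_2)$ in which $P_1$ has the parity of $n$, $P_2$ has the opposite parity, and
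$$P\psi_\nu=O\big((\lambda-\nu)^{m_\nu}\big)\quad\text{for every node }\nu. \tag{9}$$
By parity, (9) also holds at $-\nu$ with the solution $\sigma_3\psi_\nu(-\lambda)$. The row $(\bar P_2,\bar P_1)$, where the bar acts on coefficients, satisfies the same conditions. Hence $\kappa$ divides $P_1\bar P_1-P_2\bar P_2$.

If $\deg P<n$, this polynomial is zero. Since $P_1$ and $P_2$ have opposite parities, this forces $P=0$. For such rows (9) is a square linear system with determinant $W$, so $W\ne0$.

There is therefore exactly one row $P$ satisfying (9) with $P_1$ monic of degree $n$ and $\deg P_2<n$. By Cramer's rule, $P\psi=W[\psi]/W$. The *Darboux matrix* $D$ with rows $(P_1,P_2)$ and $(\bar P_2,\bar P_1)$ satisfies
$$D=\lambda^nI+\cdots,\qquad\det D=\kappa,\qquad D^*=D,\qquad\sigma_3D(-\lambda)\sigma_3=(-1)^nD.$$

Near a node put $t=\lambda-\nu$ and $m=m_\nu$, and complete $\psi_\nu$ to a fundamental matrix $(\psi_\nu,\chi_\nu)$. Then
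$$D\,(\psi_\nu,\chi_\nu)=E\operatorname{diag}(t^m,1), \tag{10}$$
where $E$ is holomorphic and, by comparison of determinants, invertible. Thus $\tilde U=(D_\xi+DU)D^{-1}=E_\xi E^{-1}$ and $\tilde V=(D_\eta+DV)D^{-1}=E_\eta E^{-1}$ are regular at $\nu$, and by parity at $-\nu$.

Their behaviour at $0$ and $\infty$ and the symmetries of $D$ now give
$$\tilde U=ih\sigma_3-\frac\lambda2\sigma_1,\qquad\tilde V=-\frac1{2\lambda}D(0)Q_{2\omega}D(0)^{-1}=-\frac1{2\lambda}Q_{2\tilde\omega}$$
with $h$ and $\tilde\omega$ real. Compatibility yields $h=\tilde\omega_\xi$ and Equation (2) for $\tilde\omega$.

The vectors $D\psi$ and $D\chi/\kappa$ are real solutions of the new system and satisfy the Wronskian condition. Lemma 1 gives (8). If $\lambda_0$ is a node, (10) shows that these solutions, rescaled as stated, are holomorphic at $\lambda_0$.

The last assertion is clear when $D(\lambda_0)$ is invertible. At a node, choose $\chi_\nu$ real. Every real solution of the new system at $\lambda_0$ is then the value of $t^{-m}D(A\psi_\nu+Bt^m\chi_\nu)$ with real constants $A,B$. If $A\neq0$, take $\psi=A\psi_\nu+Bt^m\chi_\nu$ as the eigenfunction, which does not alter (9). If $A=0$, take $\psi=B\chi_\nu$ and let $\chi$ be a multiple of $\psi_\nu$. ∎

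**Remark 1.** For one simple node, let $\theta_\nu$ be the Bäcklund transform defined by $\psi_\nu$. Then $D=\lambda-\nu Q_{\theta_\nu+\omega}$ and $\tilde\omega=\theta_\nu$. The ratio of the components of $D\psi$ gives Bianchi's formula
$$\tan\frac{\tilde\theta-\omega}2=\frac{\lambda+\nu}{\lambda-\nu}\tan\frac{\theta-\theta_\nu}2 .$$
By uniqueness, $D$ for distinct simple real nodes is the product of such factors. Hence (8) with nodes $\lambda_2,\dots,\lambda_n$ and $\lambda_0=\lambda_1$ gives the solution of [7, Prop. 1], up to translations and the scaling $(x,y,g)\mapsto(sx,y/s,sg)$. Once (5) is solved for the seed, (8) needs no quadrature.

From now on $\lambda_0=1$.

## 3. Algebraic solutions

A solution of the CAE is *algebraic* if $x,y,z$ satisfy a non-trivial polynomial relation. We work near a generic point. Let $F$ be a field of meromorphic germs there which contains $\mathbb C$ and $e^{2i\omega}$ and is closed under $\partial_\xi,\partial_\eta$. Elements of the algebraic closure $\overline{F(\lambda)}$ will be expanded in Puiseux series in $\lambda$, with the derivations acting on the coefficients.

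**Definition 2.** A *Killing field* of $\omega$ is a traceless matrix $M\ne0$ such that
$$M_\xi=[U,M],\qquad M_\eta=[V,M]. \tag{11}$$
It is *minimal* if it is polynomial in $\lambda$, its entries have no common factor, and its leading coefficient is $\sigma_1$.

**Lemma 3.** *If $\omega$ has a Killing field over $\overline{F(\lambda)}$, then it has a unique minimal one, $M$, with entries in $F[\lambda]$. Moreover,*
$$M^*=M,\qquad\sigma_3M(-\lambda)\sigma_3=-M,\qquad\Delta:=-\det M=R(\lambda^2),$$
*where $R$ is a monic polynomial of even degree with constant real coefficients, positive on $(-\infty,0]$.*

*Proof.* By the first equation in (11), the leading coefficient of any Killing field at $\lambda=\infty$ is a multiple of $\sigma_1$. Hence $\operatorname{tr}(M'M'')\neq0$ for any two Killing fields. Such traces are constant. The matrix $M''-M'\operatorname{tr}(M'M'')/\operatorname{tr}(M'^2)$ solves (11) and is orthogonal to $M'$, so it is zero. Thus all Killing fields are proportional.

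Their common line is Galois invariant, hence defined over $F(\lambda)$. Choose on it a matrix $M$ over $F[\lambda]$ with coprime entries and leading coefficient $\sigma_1$. Then
$$M_\xi-[U,M]=\frac{\Delta_\xi}{2\Delta}M,\qquad M_\eta-[V,M]=\frac{\Delta_\eta}{2\Delta}M.$$
By coprimality, $\Delta_\xi/\Delta$ and $\lambda\Delta_\eta/\Delta$ are polynomials in $\lambda$. Since $\Delta$ is monic, the first is zero and the second has degree at most zero. The second also vanishes at $\lambda=0$, so it is zero. Thus $M$ is a minimal Killing field, and it is unique.

Uniqueness over the field of all germs gives $M^*=M$ and $\sigma_3M(-\lambda)\sigma_3=(-1)^{\deg M+1}M$. By (11), the non-zero matrix $M(0)$ commutes with $Q_{2\omega}$, so it is off-diagonal. Hence $\deg M$ is even. For $\lambda\in i\mathbb R$ the two symmetries make $M$ Hermitian, so $\Delta>0$ there. ∎

Write $R=R_0k^2$ with $R_0$ monic and square-free, of degree $2\gamma$. We call $\gamma$ the *genus* of $\omega$; it is the genus of the curve $w^2=\mu R_0(\mu)$. If $R=R_0$, we call $\omega$ a *finite-gap seed*. These are the classical theta-functional solutions [2]. Dressing data for such a seed are *reduced* if no $\psi_\nu(\nu)$ is an eigenvector of $M(\nu)$.

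**Proposition 2.** *Let $z$ be a positive algebraic solution of the CAE, parameterised as in Lemma 2. Then $\omega$ has a minimal Killing field. Up to translations, $z$ is given by (8) with reduced data and a finite-gap seed $\omega_0$, and the coefficients of the Darboux matrix are algebraic functions of $x,y$. The seed is constant if $\gamma=0$ and a travelling wave if $\gamma=1$.*

The proof uses three auxiliary facts. The first is [12, Theorem E]. *Let $\nabla$ be a flat meromorphic $\mathfrak{sl}_2$-connection on a complex projective manifold. Up to birational gauge transformations and twists by flat connections of rank one, at least one of the following holds:*

(i) *after pull-back by a generically finite morphism, $\nabla=d+C\varsigma$, where $C$ is $\sigma_3$ or a constant nilpotent matrix and $\varsigma$ is a closed rational 1-form;*

(ii) *$\nabla$ is the pull-back of a meromorphic connection on a curve by a rational map;*

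(iii) *$\nabla$ has regular singularities, and its monodromy is Zariski dense and projectively factors through a tautological representation of a polydisk Shimura modular orbifold.*

The representations in (iii) are defined over number fields.

The second is a standard *specialisation principle*. Let $K$ be a finitely generated field over $\mathbb C$ with given derivations. Consider a finite system of polynomial differential equations and inequations over $K[\lambda^{\pm1}]$. If it is solvable in $\bar K$ for uncountably many $\lambda\in\mathbb C$, then it is solvable in $\overline{K(\lambda)}$ with $\lambda$ a variable. Indeed, the solutions whose defining polynomials have bounded degrees are parameterised by a constructible set. There are countably many bounds, so one of these sets dominates the $\lambda$-line, and it has an algebraic section.

The third is the following.

**Lemma 4.** *Let $L$ be a field, and let $\partial$ be a derivation of $L((\varepsilon))$ which annihilates $\varepsilon$ and preserves $L[[\varepsilon]]$. Suppose that $\partial G=AG-GB$, where $G$ is invertible, $B$ has entries in $L[[\varepsilon]]$, and $A=\varepsilon^{-k}(A_0+O(\varepsilon))$ with $k>0$. Then $A_0$ is nilpotent.*

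*Proof.* The operator $\partial-A$ preserves the lattice spanned over $L[[\varepsilon]]$ by the columns of $G$. So for each standard basis vector $e$, the vectors $(\partial-A)^je$ have poles of bounded order. But they equal $(-1)^j\varepsilon^{-jk}(A_0^je+O(\varepsilon))$. ∎

*Proof of Proposition 2.* Let $u,v$ denote the functions in (6) at $\lambda=1$, and put $K=\mathbb C(x,y,u,v,e^{2i\omega})$. By (7), $K$ is a finite extension of $\mathbb C(x,y)$, closed under $\partial_\xi$, $\partial_\eta$ and conjugation. It is the function field of a smooth projective surface $X$, on which $d\xi$ and $d\eta$ are rational forms. For each $\lambda\ne0$, system (5) is a flat meromorphic connection $\nabla_\lambda$ on $X$.

*Step 1. Case (iii) occurs for at most countably many $\lambda$.* Suppose otherwise. The trace of the adjoint monodromy along any loop is holomorphic in $\lambda\in\mathbb C^*$. It takes algebraic values on an uncountable set, so it is constant.

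The adjoint representations in case (iii) are irreducible, and therefore mutually isomorphic. The corresponding connections have regular singularities, so they are birationally equivalent [5]. Fix one such value $\lambda_1$. Specialisation gives $G\in GL_3(\overline{K(\lambda)})$ with
$$G_\xi=\operatorname{ad}U(\lambda)\,G-G\operatorname{ad}U(\lambda_1).$$
Expansion at $\lambda=\infty$ contradicts Lemma 4, because $\operatorname{ad}\sigma_1$ is not nilpotent.

*Step 2. Case (ii) occurs for at most countably many $\lambda$.* In this case the connection is trivial along the level curves of a non-constant function $f$. A twist can be removed by dividing the gauge matrix by the square root of its determinant. So there are $f\in\bar K\setminus\mathbb C$ and $G\in GL_2(\bar K)$ with
$$f_\eta G_\xi-f_\xi G_\eta=(f_\eta U-f_\xi V)\,G. \tag{12}$$
Suppose this happens for uncountably many $\lambda$. Then (12) has a solution over $\overline{K(\lambda)}$ with $df\neq0$.

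Expand $f$ and $G$ at infinity in $\varepsilon=\lambda^{-1/N}$. After subtracting from $f$ a Laurent polynomial in $\varepsilon$ with constant coefficients and multiplying it by a power of $\varepsilon$, we have $f=f_0+O(\varepsilon)$ with $f_0$ non-constant. Lemma 4, applied to $\partial=f_\eta\partial_\xi-f_\xi\partial_\eta$, gives $(f_0)_\eta=0$. Thus the characteristic curves $\xi=\text{const}$ are algebraic.

Choose a smooth Zariski open subset $Y$ of a finite cover of $X$ with the following properties:

- the forms $d\xi,d\eta$ and the coefficients of (5) are regular on $Y$;
- $df_0$ and $d\xi\wedge d\eta$ vanish nowhere on $Y$;
- the algebraic series $f$ and $G^{\pm1}$, the latter multiplied by a power of $\varepsilon$, converge near $Y\times\{0\}$.

Let $\Gamma\subset Y$ be a component of a generic level curve of $f_0$. By the implicit function theorem, any loop in $\Gamma$ deforms to a loop in a level curve of $f(\cdot,\varepsilon)$ for small $\varepsilon$. Along the deformed loop, $G$ is a single-valued fundamental solution. By flatness, the monodromy along the original loop is trivial for large $|\lambda|$. By analyticity, it is trivial for all $\lambda\ne0$.

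We now use that $u,v$ are algebraic. On $\Gamma$, system (5) at $\lambda=1$ gives
$$(d\eta)^2=4\,d\ln u\;d\ln v.$$
Hence $d\eta$ has at most simple poles on the smooth completion of $\Gamma$. So does $d\omega$, since $e^{2i\omega}$ is rational. The algebraic gauge transformation $\operatorname{diag}(e^{-i\omega},e^{i\omega})$ turns the system on $\Gamma$ into the one with matrix
$$-i\sigma_3\,d\omega-\frac1{2\lambda}\sigma_1\,d\eta .$$
The system therefore has regular singularities for every $\lambda\ne0$. As its monodromy is trivial, it has a rational fundamental matrix for every $\lambda\neq0$.

Specialisation over $\mathbb C(\Gamma)$ gives an invertible matrix $H$, algebraic in $\lambda$, with $H_\eta=VH$. Expansion at $\lambda=0$ contradicts Lemma 4, because $Q_{2\omega}$ is not nilpotent.

*Step 3. The Killing field.* Case (i) must hold for uncountably many $\lambda$. In that case the matrix $C$ gives a non-zero solution of (11) over $\bar K$. By specialisation and Lemma 3, there is a minimal Killing field $M$ over $K[\lambda]$.

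*Step 4. The seed.* Take as nodes the multiple zeros $\nu$ of $\Delta$ with $\operatorname{Re}\nu>0$. A zero of order $2m$ or $2m+1$ is given multiplicity $m$. Recall that $\Delta$ has no zeros on the imaginary axis.

The matrix $M(\nu)$ is nilpotent and non-zero. Choose solutions $\chi_\nu$ with $M\chi_\nu\ne0$ at $\nu$ and $\chi_{\bar\nu}=\chi_\nu^*$, and put $\psi_\nu=M\chi_\nu$. Then $(\psi_\nu,\chi_\nu)$ is a fundamental matrix and $M\psi_\nu=\Delta\chi_\nu$.

Let $D_-$ be the Darboux matrix of these data, and let $\omega_0$ be the resulting solution of (2). Condition (9) is here equivalent to
$$PM\equiv0\pmod\kappa. \tag{13}$$
This linear system is defined over $K$, so $D_-$ has coefficients in $K$. By (10),
$$D_-MD_-^{-1}=t^mE\begin{pmatrix}0&1\\t^{-2m}\Delta&0\end{pmatrix}E^{-1}. \tag{14}$$
Hence $M_0=D_-MD_-^{-1}/\kappa$ is the minimal Killing field of $\omega_0$. Since $-\det M_0=\Delta/\kappa^2$ is square-free, $\omega_0$ is a finite-gap seed.

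The matrix $D=\kappa D_-^{-1}$ is a monic polynomial of degree $n$ with the symmetries of a Darboux matrix. It sends the solution $D_-\chi_\nu$ of the system for $\omega_0$ to $\kappa\chi_\nu=O(t^m)$. By uniqueness, $D$ is the Darboux matrix of the data $D_-\chi_\nu$, and it takes $\omega_0$ back to $\omega$. These data are reduced by (14), because $D_-\chi_\nu$ is the second column of $E$. The last assertion of Proposition 1 now shows that $z$ is given by (8).

If $\gamma=0$, then $M_0=\sigma_1$, and (11) gives $\sin2\omega_0=0$. If $\gamma=1$, then (11) gives
$$M_0=\lambda^2\sigma_1-2i\lambda\,\omega_{0,\xi}\,\sigma_3+c\,Q_{2\omega_0},\qquad\omega_{0,\xi}+c\,\omega_{0,\eta}=0,$$
where $c$ is a constant with $c^2=R_0(0)$. ∎

## 4. Multisoliton solutions

The substitution $(\eta,\omega)\mapsto(-\eta,\omega+\pi/2)$ leaves (5) unchanged. So in genus zero we may take $\omega_0=0$. The seed system then has the real solutions
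$$e_-=e^{-\vartheta/2}\binom11,\qquad e_+=e^{\vartheta/2}\binom i{-i},\qquad\vartheta(\lambda)=\lambda\xi+\frac\eta\lambda .$$
Reduced eigenfunctions are proportional to
$$(1+ia_\nu,\ 1-ia_\nu)^T,\qquad a_\nu=c_\nu(\lambda)e^\vartheta,\qquad c_\nu(\nu)\ne0.$$

**Definition 3.** A *multisoliton solution* of the CAE is one given by (8) with the zero seed and reduced data.

If $1$ is not a node, we may take $\psi=Ae_-+Be_+$ with real constants $A,B$. A dependence of $A,B$ on $\lambda$ would only translate $y$. The case with no nodes and $AB=0$ is excluded, since $x,y$ are then constant. The $n$-soliton solutions of [7] have $n-1$ simple real nodes and $AB\ne0$.

**Proposition 3.** *A multisoliton solution is algebraic if and only if one of the following holds.*

(a) *There are no nodes; or the only node is $1$, it is simple, and $\chi$ is its eigenfunction. Up to translations, these are the von Lilienthal solutions $z=1/(c-x^2)$ and $z=c-y^2$.*

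(b) *The nodes $\nu_1,\dots,\nu_n$, $n\geq1$, are simple and different from $1$, and $AB=0$. Moreover, either $n=1$, or there is a square-free integer $d$ such that, for all $j$,*
$$\nu_j=p_j+q_j\sqrt d,\qquad p_j,q_j\in\mathbb Q,\qquad p_j^2-dq_j^2=1. \tag{15}$$

*In case (b), up to translations and scaling,*
$$x+ig=ie^\beta\frac{\tau(-1)}{\tau(1)},\qquad y=2e^{-\beta}\frac{\operatorname{Im}\big(\overline{\tau(1)}\,\tau'(1)\big)}{|\tau(\infty)|^2},\qquad z=e^{-2\beta}\left|\frac{\tau(1)}{\tau(\infty)}\right|^4, \tag{16}$$
*where*
$$\tau(\lambda)=\sum_{S\subset\{1,\dots,n\}}\ \prod_{\substack{j<k\\j,k\in S}}\Big(\frac{\nu_j-\nu_k}{\nu_j+\nu_k}\Big)^2\prod_{j\in S}ib_j\frac{\lambda+\nu_j}{\lambda-\nu_j},\qquad b_j=k_je^{\vartheta(\nu_j)}.$$
*The constants $k_j\ne0$ are arbitrary, subject to being real for real nodes and conjugate for conjugate nodes.*

*Proof.* The matrix $M=\kappa D\sigma_1D^{-1}$ is a polynomial Killing field. It is non-zero at $\pm\nu$ because the data are reduced, so it is minimal. In particular, the dressed solution is non-constant when $n\ge1$, and $x,y$ are then independent.

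*Necessity.* Suppose the solution is algebraic, and let $K$ be as in Section 3. The rows of $\kappa D^{-1}$ satisfy (13), so this matrix is the $D_-$ of Step 4. Hence $D$ has coefficients in $K$.

Put $\epsilon_-=(1,1)^T$ and $\epsilon_+=(i,-i)^T$. At a node we have
$$D\epsilon_-+a_\nu D\epsilon_+=O(t^m),\qquad D(\nu)\epsilon_+\ne0.$$
So the first $m$ Taylor coefficients of $a_\nu$ lie in $K$. Equivalently,
$$e^{\vartheta(\nu)},\ \vartheta'(\nu),\ \dots,\ \vartheta^{(m-1)}(\nu)\in K. \tag{17}$$
By (6), all solutions of the dressed system at $\lambda=1$ also have entries in $K$.

We use repeatedly that $K$ has transcendence degree two, and that exponentials of $\mathbb Q$-linearly independent linear forms are algebraically independent over $\mathbb C(\xi,\eta)$. The forms $\vartheta(\nu)$ for distinct $\nu$ in the right half-plane are pairwise non-proportional. Also $\vartheta(1)=\beta$, $\vartheta'(1)=\alpha$ and $\vartheta''(1)=2\eta$.

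Suppose first that $1$ is not a node. Then $D(1)$ is invertible over $K$, so $e^\beta\in K$. From $y=i\det\big(D\psi,(D\psi)_\lambda\big)$ we get
$$y\in2AB\kappa(1)\,\alpha+K .$$
If $AB\ne0$, then $\alpha\in K$, and (17) leaves no room for a node. In that case $x+ig$ runs over a circle centred on the real axis, which gives $z=1/(c-x^2)$ after a translation. If $AB=0$, then (17) shows that all nodes are simple. It also shows that $\beta,\vartheta(\nu_1),\dots,\vartheta(\nu_n)$ span a two-dimensional space over $\mathbb Q$.

Write $\vartheta(\nu_j)=p_j\beta+\hat q_j\alpha$. Then $\nu_j=p_j+\hat q_j$ and $p_j^2-\hat q_j^2=1$, with $\hat q_j\neq0$. For $j\ge2$ there are rational $r,s$ with $(p_j,\hat q_j)=r(1,0)+s(p_1,\hat q_1)$, and so
$$r^2+2rsp_1+s^2=1.$$
Here $rs\ne0$, because $\nu_j\ne\pm1,\pm\nu_1$. Hence, if $n\ge2$, both $p_1$ and $\hat q_1^2$ are rational. This gives (15).

Suppose now that $1$ is a node of multiplicity $m$. Let $a_0,a_1,\dots$ be the Taylor coefficients of the corresponding function $a$. By (17), $e^\beta$ and $a_0,\dots,a_{m-1}$ lie in $K$. The dressed solution
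$$\tilde\psi=t^{-m}e^{-\vartheta/2}D(\epsilon_-+a\epsilon_+)$$
equals, at $t=0$, the vector $e^{-\beta/2}a_mD(1)\epsilon_+$ plus algebraic terms. So $a_m$ is algebraic over $K$, and therefore so is $\vartheta^{(m)}(1)$. In particular, $e^\beta$ and $\alpha$ form a transcendence basis. There can be no other node, and $m=1$, since otherwise $\eta$ would be algebraic too.

If $\psi$ is the eigenfunction, then $y=i\det(\tilde\psi,\tilde\psi_\lambda)$ equals
$$ie^{-\beta/2}a_2\det\big(\tilde\psi,D(1)\epsilon_+\big)$$
plus algebraic terms. This determinant is non-zero by (10). So $a_2$, and with it $\eta$, would be algebraic, which is impossible.

Hence $\chi$ is the eigenfunction, and we may take $\psi=e_+$. The first component of $D\psi$ is then $ie^{\vartheta/2}\big(\lambda+(1+ia_0)/(1-ia_0)\big)$. With $a_0=ce^\beta$, formula (6) gives $z=-y^2-4y/c$.

*Sufficiency and formula (16).* Case (a) has just been computed. In case (b) we may take $\psi=e_-$ and $\chi=e_+$. The other choice reduces to this one by $(\xi,\eta)\mapsto(-\xi,-\eta)$ and $(u,v)\mapsto(iu,-iv)$.

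Let $a_j$ now denote the value of $a_{\nu_j}$ at $\nu_j$. The $j$-th row of $W[\psi]$ has entries $\nu_j^l+(-1)^nia_j(-\nu_j)^l$, $0\le l\le n$. Expand by multilinearity into Vandermonde determinants and put
$$b_j=(-1)^na_j\prod_{k\ne j}\frac{\nu_k+\nu_j}{\nu_k-\nu_j}.$$
This gives
$$\frac{W[e_-]}W=e^{-\vartheta/2}\frac{\tau(\lambda)}{\tau(\infty)}\prod_j(\lambda-\nu_j),\qquad\frac{W[e_+]}W=ie^{\vartheta/2}\frac{\tau(-\lambda)}{\tau(\infty)}\prod_j(\lambda+\nu_j).$$
The real factor $\prod(\lambda-\nu_j)$ only rescales the solution, so (8) becomes (16). Thus $x,y,z$ are rational in $e^\beta,b_1,\dots,b_n$. Under the conditions in (b), these generate a field of transcendence degree two. ∎

**Remark 2.** Propositions 2 and 3 together list all positive algebraic solutions of genus zero. The $n$-soliton solutions of [7] with $n\ge2$ are all transcendental.

Each conic in (15) has infinitely many rational points with $p>0$, so $n$ can be arbitrarily large. By (7), the polynomial $\Delta=\kappa^2$ is determined by $z$ and is unchanged by translations and scaling. Different sets of nodes therefore give solutions that are inequivalent under these symmetries.

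## 5. Surfaces of constant astigmatism

Identify $\mathbb R^3$ with the traceless Hermitian matrices, taking $\sigma_1$ as $(0,0,1)$. Let $\Phi(\lambda)$ be a fundamental matrix of (5) with values in $SU(2)$ for imaginary $\lambda$. Sym's formula [16] gives the pseudospherical surface $\mathbf r=2i\lambda\Phi^{-1}\Phi_\lambda|_{\lambda=i}$, with
$$\mathbf r_\xi=\Phi^{-1}\sigma_1\Phi,\qquad\mathbf r_\eta=\Phi^{-1}Q_{2\omega}\Phi .$$
Here and below $\Phi$ is evaluated at $\lambda=i$.

By [7, Sect. 4], the surface of constant astigmatism is $\mathbf r-\tilde{\mathbf n}\ln g$, and its Gaussian map is
$$\tilde{\mathbf n}=\frac{\sin(\omega-\theta)\,\mathbf r_\xi+\sin(\omega+\theta)\,\mathbf r_\eta}{\sin2\omega}=\Phi^{-1}Q_{\theta+\omega}\Phi. \tag{18}$$
The coordinates $\xi,\eta$ form the slip line field on the sphere. The coordinates $x,y$ form the orthogonal equiareal pattern, with metric $z\,dx^2+dy^2/z$ [9].

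For multisoliton solutions we take $\Phi=D(i)e^{-i\alpha\sigma_1/2}$, up to a scalar factor. The seed surface is then the axis $(0,0,\beta)$, as in [7].

**Proposition 4.** *Consider a multisoliton solution for which $1$ is not a node.*

(a) *If $AB\ne0$, then $\tilde{\mathbf n}\to(0,0,\mp1)$ as $\xi\to\pm\infty$ with $\eta$ fixed, and as $\eta\to\pm\infty$ with $\xi$ fixed. If $AB=0$, all four limits are the same pole.*

(b) *For the solutions (15), (16) with $d=-1$, the orthogonal equiareal pattern $\tilde{\mathbf n}(x,y)$ is algebraic.*

*Proof.* Put $P_\pm=P_1\pm P_2$, so that $P_-(\lambda)=(-1)^nP_+(-\lambda)$. Condition (9) reads
$$P_++ia_\nu P_-=O\big((\lambda-\nu)^{m_\nu}\big).$$
Both $\nu$ and $1/\nu$ have positive real part. So $1/a_\nu\to0$ uniformly near $\nu$ when $\xi$ or $\eta$ tends to $+\infty$. The limiting linear system has the unique monic solution $P_-=\prod(\lambda-\nu)^{m_\nu}$. At $-\infty$ the same argument applies to $P_+$.

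In both cases $D$ converges to a matrix which commutes with $\sigma_1$ and is invertible at $\lambda=1$ and $\lambda=i$. If $AB\ne0$, the direction of $\psi$ tends to that of $e_\pm$, and so does the direction of $D\psi$. Hence $Q_{\theta+\omega}\to\mp\sigma_1$. If $AB=0$, the direction of $\psi$ is fixed. Since $e^{-i\alpha\sigma_1/2}$ is unitary and commutes with $\sigma_1$, (18) gives (a).

For $d=-1$ we have $\vartheta(\nu_j)=p_j\beta+iq_j\alpha$ with rational $p_j$ and $q_j\ne0$. Hence $e^{i\alpha}$ is algebraic in $x,y$, and so is (18). ∎

## 6. Examples of algebraic solutions

### 6.1. One node

Put $\rho=(1+\nu)/(1-\nu)$ and $b=b_1$. Formula (16) gives
$$x=\frac{(\rho^2-1)\,b\,e^\beta}{\rho(1+\rho^2b^2)},\qquad y=-\frac{(\rho^2-1)\,b\,e^{-\beta}}{1+b^2},\qquad\sqrt z=e^{-\beta}\,\frac{1+\rho^2b^2}{1+b^2}.$$
Eliminating $b$ and $\beta$ gives
$$\frac{xz}y+\frac y{xz}+xy+\rho+\frac1\rho=0.$$
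This solution is invariant under scaling, so it is a Lipschitz solution [10]. The Lipschitz solutions corresponding to elliptic travelling waves [8, 10] have genus one.

### 6.2. Two nodes

The nodes $2$ and $\frac12$ satisfy (15) with $d=1$. Put $b_1=\frac53r^5$ and $b_2=\frac53s^5$, where $r^5=e^{2\xi+\eta/2}$ and $s^5=e^{\xi/2+2\eta}$. Then $e^\beta=r^2s^2$. After scaling $x$ by $9$, formula (16) becomes
$$x=\frac{40\,r^2s^2(s^5-r^5)(1-r^5s^5)}{N_1},\qquad y=-\frac{40(r^5+s^5)(1+9r^5s^5)}{3r^2s^2N_0},\qquad z=\Big(\frac{N_1}{r^2s^2N_0}\Big)^2,$$
where
$$N_1=(1+9r^5s^5)^2+25(s^5-r^5)^2,\qquad N_0=9(1-r^5s^5)^2+25(r^5+s^5)^2 .$$

The conjugate nodes $(3\pm4i)/5$ satisfy (15) with $d=-1$. They give an algebraic pattern on the sphere.

### 6.3. A solution of genus two

Put $\mu=\lambda^2$ and
$$R(\mu)=\big(\mu^2-\tfrac12\mu+\tfrac1{10}\big)(\mu^2-5\mu+10).$$
This polynomial has four distinct non-real roots, and $R(0)=1$. We look for a Killing field
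$$M=\begin{pmatrix}a&b\\\bar b&-a\end{pmatrix},\qquad b=(\mu-\mu_1)(\mu-\mu_2),\qquad a^2+b\bar b=R,$$
where $a$ is an odd polynomial in $\lambda$ of degree at most three with imaginary coefficients.

At the origin take $a=i\delta\lambda$ with small real $\delta\ne0$, and obtain $b$ by factoring $R+\delta^2\mu=b\bar b$. By the standard construction of finite type solutions [2, 15], this initial value extends to the Killing field of a real solution $\omega$ of (2), with $M(0)=Q_{2\omega}$.

Let $w_j$ be the value of $\lambda a$ at $\mu=\mu_j$, so that $w_j^2=\mu_jR(\mu_j)$. Near the origin, $\mu_1\ne\mu_2$ and $w_j\ne0$. All coefficients of $M$ are algebraic over $\mathbb C(\mu_1,\mu_2)$.

From (11) we have $b_\xi=2i\omega_\xi b+\lambda a$ and $b_\eta=e^{2i\omega}a/\lambda$. Regarding $b$ as a polynomial in $\mu$, we obtain
$$\frac{d\mu_j}{w_j}=-\frac{d\xi+\mu_j^{-1}e^{2i\omega}d\eta}{b'(\mu_j)},\qquad\sum_{j=1}^2\frac{\mu_j\,d\mu_j}{(\mu_j-1)w_j}=\frac{d\xi+e^{2i\omega}d\eta}{b(1)}. \tag{19}$$
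The second identity follows from the first by the residue theorem.

Let $\psi_\pm=(u_\pm,v_\pm)^T$ be real solutions of (5) near $\lambda=1$ which are eigenvectors of $M$ with eigenvalues $\pm\sqrt R$. Then $v_\pm/u_\pm=(\pm\sqrt R-a)/b$. At $\lambda=1$, the Wronskian and (5) give
$$u_+u_-=\text{const}\cdot b(1),\qquad d\ln\frac{u_+}{u_-}=-\sqrt{R(1)}\,\frac{d\xi+e^{2i\omega}d\eta}{b(1)}. \tag{20}$$

Now put $F_1=\mu^3(\mu^2-5\mu+10)$ and $F_2=10\mu^2-5\mu+1$. On the curve $w^2=\mu R(\mu)$ we have
$$F_1-F_2=(\mu-1)^5,\qquad F_1F_2=10\mu^2w^2,\qquad F_1F_2'-F_1'F_2=-30\mu^2(\mu-1)^4.$$
Since $5\sqrt{R(1)}=3\sqrt{10}$, the function $f=(F_1+\sqrt{10}\,\mu w)/(F_1-\sqrt{10}\,\mu w)$ satisfies
$$d\ln f=-5\sqrt{R(1)}\,\frac{\mu\,d\mu}{(\mu-1)w}.$$
Together with (19) and (20), this gives
$$(u_+/u_-)^5=\text{const}\cdot f(\mu_1,w_1)f(\mu_2,w_2).$$
Hence $u_\pm$ are algebraic over $\mathbb C(\mu_1,\mu_2)$ at $\lambda=1$.

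Apply Lemma 1 with $\psi=\psi_+$ and $\chi$ a suitable multiple of $\psi_-$. The functions $x$, $g$ and
$$y=iu_+^2\,\partial_\lambda\frac{\sqrt R-a}b\bigg|_{\lambda=1}$$
are all algebraic over $\mathbb C(\mu_1,\mu_2)$. Since $\omega$ is not constant, $x$ and $y$ are independent. Thus $z(x,y)$ is a positive algebraic solution of genus two, and the seeds in Proposition 2 cannot be restricted to constants and travelling waves.
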